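\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,thm-restate,enumitem,tikz}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\minipar}[1]{\smallskip\textbf{#1}}

\begin{document}

\title{Taut tours, flips, and Hamiltonian triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Cardinal, Hoffmann, Kusters, T\'oth, and Wettstein proved that
  $\lfloor(n-3)/2\rfloor$ edge flips suffice to make a triangulation on $n\ge 6$
  vertices Hamiltonian, and that the same number of edge subdivisions suffices
  to make it subhamiltonian. We give a short proof of this theorem. It replaces
  the Four-Color Theorem and the charging scheme of the original proof by a
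  greedy choice of edges, and it obtains the flips and the subdivisions from a
  single closed curve through the vertices. The running time drops from
  quadratic to linear.
\end{abstract}

\section{Introduction}

In an \emph{arc diagram} the vertices of a graph lie on a line, the
\emph{spine}, and the edges consist of halfcircles centered on that line. A
crossing-free diagram with one halfcircle per edge exists exactly if the graph
is \emph{subhamiltonian}, that is, if adding edges can turn it into a
Hamiltonian planar graph~\cite{bk}. Every planar graph can be drawn once we
allow \emph{biarcs}, which have one halfcircle on each side of the
spine~\cite{kw}. A biarc corresponds to a subdivided edge. So one would like to
reach a subhamiltonian graph with few subdivisions.

The same question arises for edge flips in triangulations. Mori, Nakamoto, and
Ota~\cite{mno} showed that any two Hamiltonian triangulations on $n\ge 6$
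vertices are at most $4n-20$ flips apart, and that $n-4$ flips make any
triangulation $4$-connected and hence Hamiltonian. Bose et al.~\cite{bjrsv}
lowered the latter bound to $\lfloor(3n-9)/5\rfloor$, which is tight for
$4$-connectivity. Cardinal, Hoffmann, Kusters, T\'oth, and
Wettstein~\cite{chktw} then proved that Hamiltonicity alone costs at most
$\lfloor(n-3)/2\rfloor$ flips or subdivisions, which can be found in $O(n^2)$
time. Their proof selects edges from three perfect matchings of the dual graph,
provided by the Four-Color Theorem. It pays for them by a charging scheme with
three invariants on a changing decomposition of the graph, and it takes a dozen
lemmata. We are not aware of another proof.

\minipar{Our results.} In Section~\ref{sec:main} we give a short proof of the
theorem of Cardinal et al., with a better running time.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
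  Let $G$ be a triangulation on $n\ge 6$ vertices. Some sequence of at most
  $\lfloor(n-3)/2\rfloor$ flips turns $G$ into a Hamiltonian triangulation, and
  subdividing some set of at most $\lfloor(n-3)/2\rfloor$ edges makes $G$
  subhamiltonian. Both can be found in $O(n)$ time.
\end{restatable}

Apart from Euler's formula, the bound relies only on Whitney's theorem on
Hamiltonian cycles, which the original proof needs as well. Cardinal et al.\
asked whether a different accounting leads to a subquadratic algorithm. Their
bottleneck is a $4$-coloring, for which an $O(n\log n)$ algorithm has recently
been given~\cite{ikmmtt}. Our algorithm computes no coloring.

The two consequences drawn in~\cite{chktw} follow as they do there. For the
first, complete the graph to a triangulation and use the characterization of
Bernhart and Kainen~\cite{bk}. For the second, make both triangulations
Hamiltonian and add the $4n-20$ flips of Mori et al.~\cite{mno}.

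\begin{corollary}[\cite{chktw}]
  At most $\lfloor(n-3)/2\rfloor$ biarcs are needed for a crossing-free arc
  diagram of a planar graph on $n\ge 6$ vertices.
\end{corollary}

\begin{corollary}[\cite{chktw}]
  The flip graph of the triangulations on $n\ge 6$ vertices has diameter at most
  $5n-23$.
\end{corollary}

Several ideas in the proof come from earlier work. Kaufmann and Wiese~\cite{kw}
destroy separating triangles by subdividing edges. Bose et al.~\cite{bjrsv}
treat these triangles from the inside out and prefer shared edges. From Cardinal
et al.~\cite{chktw} we take the use of the $4$-block tree, the exceptional
``checkerboard'' blocks, and the insight, realized there by \emph{dummy flips},
that the three edges of a face can be had for the price of two. What is new is
that a greedy choice and a count of vertices already give the bound
(Lemma~\ref{lem:greedy}), and that one property of curves
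(Lemma~\ref{lem:onepiece}) yields both the saving and the flip sequence, with no
dummy flips.

\section{Notation}\label{sec:notation}

A \emph{triangulation} is a simple maximal planar graph. We fix a plane drawing
of the given triangulation $G$, take all curves to be polygonal, and identify
each face with the triangle that bounds it. A triangle with vertices on both of
its sides is \emph{separating}; every other triangle is a face. A set of edges
is a \emph{hitting set} if it contains an edge of every separating triangle.

\begin{theorem}[Whitney~\cite{whitney}]\label{thm:whitney}
  A triangulation without separating triangles has a Hamiltonian cycle.
\end{theorem}

\minipar{Blocks.} Two triangles of $G$ cannot cross: a triangle with an edge
inside $T$ and an edge outside $T$ would have two adjacent vertices on opposite
sides of $T$. So the separating triangles and the outer triangle $T_0$, ordered
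by inclusion of their interiors, form a tree $\mathcal B$ with root $T_0$. For
$T\in\mathcal B$, let $m(T)\ge 1$ be the number of vertices strictly inside $T$.

The \emph{block} $B$ of $T$ is obtained from $G$ by deleting the vertices
outside $T$ and the vertices inside the children of $T$. It is a triangulation
with outer face $T$, and each of its other faces is a child of $T$ or a face of
$G$. The vertices and edges of $B$ that are not on $T$ are called \emph{inner}.
If $B$ has $b$ inner vertices, then $b\ge 1$, there are $3b$ inner edges by
Euler's formula, and
\begin{equation}\label{eq:m}
  m(T)=b+\sum_{T'\text{ child of }T}m(T').
\end{equation}

\minipar{Flips and splits.} Let $abx$ and $aby$ be the two faces at an edge
$ab$. To \emph{flip} $ab$ is to replace it by $xy$, which is allowed if $x$ and
$y$ are distinct and nonadjacent. To \emph{split} $ab$ is to subdivide it by a
new vertex and to join that vertex to $x$ and $y$.

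\begin{lemma}\label{lem:minimal}
  Let $F$ be an inclusion-minimal hitting set of $G$.
  \begin{enumerate}[label=(\alph*),nosep]
  \item The edges of $F$ can be flipped one after another, in any order.
  \item Splitting the edges of $F$ one after another yields a triangulation
    without separating triangles.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By minimality, each edge $ab\in F$ lies on a separating triangle $S$ that
  contains no other edge of $F$. A flip or split of another edge of $F$ happens
  on one side of $S$ and removes no vertex. So $S$ is still a separating
  triangle when the turn of $ab$ comes. At that moment the faces $abx$ and $aby$
  lie on opposite sides of $S$ and differ from $S$. Hence $S$ separates $x$ from
  $y$, which proves~(a).

  If $ab$ is split by a vertex $p$, then the only edges among the neighbors of
  $p$ are $ax$, $xb$, $by$, and $ya$. So all triangles through $p$ are faces,
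  and the faces that did not contain $ab$ remain faces. Thus the split creates
  no separating triangle and destroys those through $ab$, which proves~(b).
\end{proof}

\section{Flip Distance to Hamiltonicity}\label{sec:main}

\mainthm*

\minipar{Proof outline.} We first choose a hitting set $F$, together with a set
$D$ of faces whose edges all belong to $F$. We then draw a closed curve through
all vertices that crosses only edges of $F$ and avoids an edge of every face in
$D$. Finally we subdivide the crossed edges, or flip them in their order along
the curve.

\subsection{First Step: Hit the Separating Triangles}

\begin{lemma}\label{lem:greedy}
  There are a hitting set $F$ and a set $D$ of pairwise edge-disjoint faces of
  $G$, all of whose edges are in $F$, such that $|F|-|D|\le(n-3)/2$.
\end{lemma}
\begin{proof}
  Start with $F=D=\emptyset$, and call a triangle \emph{open} as long as none of
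  its edges is in $F$. Visit the triangles of $\mathcal B$, children before
  their parent. At a triangle $T$ do the following.
  \begin{enumerate}[label=(\arabic*)]
  \item While two open children of $T$ share an edge, add this edge to $F$.
  \item Add to $F$ one edge of each child that is still open, and possibly add
    one face to $D$, as specified in the two cases below.
  \end{enumerate}
  Every separating triangle is a child, so $F$ ends up as a hitting set. Let
  $c(T)$ be the total increase of $|F|-|D|$ during the visits of $T$ and its
  descendants. We prove the following invariant by induction. For $T=T_0$ it
  gives the claimed bound, as $m(T_0)=n-3$.
  \begin{enumerate}[label=(I)]
  \item We have $2c(T)\le m(T)$, with strict inequality if $T$ is open after its
    visit.
  \end{enumerate}

  Let $B$ be the block of $T$, with $b$ inner vertices, and let $k$ denote the
  current number of open children of $T$. By (I) and~\eqref{eq:m}, at the start
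  of the visit twice the increase due to the descendants of $T$ is at most
  $m(T)-b-k$. Each round of~(1) adds one edge and lowers $k$ by two, so this
  bound persists when these edges are counted too. From now on, $k$ and
  ``open'' refer to the moment after~(1). Step~(2) adds $k$ edges to $F$ and
  $d\in\{0,1\}$ faces to $D$, so
  \begin{equation}\label{eq:cost}
    2c(T)\le m(T)-b+k-2d.
  \end{equation}
  The open children are pairwise edge-disjoint, so they cover exactly $3k$ of
  the $3b+3$ edges of $B$.

  \minipar{Case 1:} Some inner edge of $B$ lies on no open child. In~(2) we
  choose an edge of $T$ whenever the child has one, and we add no face. As
  $3k<3b+3$, we have $k\le b$ and so $2c(T)\le m(T)$. If $T$ is open after the
  visit, then no open child had an edge on $T$. Then $3k<3b$, and the inequality
  is strict.

  \minipar{Case 2:} Every inner edge of $B$ lies on an open child. Take an inner
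  vertex $v$ of $B$. The faces of $B$ around $v$ alternate between open children
  and other faces. Hence the degree of $v$ in $B$ is even, so it is at least
  four, and $v$ has an inner neighbor $w$. Let $f$ be the face of $B$ at $vw$
  that is not an open child. The three edges of $f$ are inner, so they lie on
  three distinct open children. In particular, none of them is in $F$. Thus $f$
  is open, so it is not a child at all, but a face of $G$.

  In~(2) we choose the edges of $f$ for these three children and arbitrary edges
  for the others, and we add $f$ to $D$. Since $f$ was open, it shares no edge
  with an earlier face of $D$. Now $d=1$ and $k\le b+1$, and \eqref{eq:cost}
  gives $2c(T)<m(T)$.
\end{proof}

\subsection{Second Step: Find a Taut Tour}

A \emph{tour} of $G$ is a simple closed curve that passes through all vertices
and otherwise meets $G$ only by crossing edges, each edge at most once. The
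vertices and the crossings cut a tour into \emph{pieces}, each of which runs
through one face. A tour is \emph{taut} if no piece joins the crossing on an
edge to an endpoint of that edge.

\begin{lemma}\label{lem:tour}
  For every inclusion-minimal hitting set $F$ there is a taut tour that crosses
  only edges of $F$.
\end{lemma}
\begin{proof}
  Split all edges of $F$, keeping the drawing of $G$ in place. By
  Lemma~\ref{lem:minimal}(b) and Theorem~\ref{thm:whitney}, the resulting
  triangulation $G^+$ has a Hamiltonian cycle. Push each edge of this cycle
  slightly into an incident face of $G^+$, keeping its ends fixed. We get a
  simple closed curve that meets $G$ exactly in the vertices and in one point of
  each edge of $F$. Wherever it touches an edge without crossing, pull it away.
  The result is a tour.

  Suppose that a piece joins the crossing $p$ on an edge $ab$ to $a$. Delete
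  this piece, and instead lead the curve from $a$ closely along the other side
  of $ab$ until it joins the other piece at $p$ (Figure~\ref{fig:tour}(a)).
  Nothing is in the way, because the tour meets the interior of $ab$ only in
  $p$. This removes one crossing and creates none. Repeat until the tour is
  taut.
\end{proof}

\begin{figure}[htbp]
  \centering
  \begin{tikzpicture}[v/.style={circle,fill,inner sep=1.3pt},
                      t/.style={red,very thick}]
    \begin{scope}
      \draw (0,0)--(1.3,1.1)--(2.6,0)--(1.3,-1.1)--cycle (0,0)--(2.6,0);
      \draw[t] (0,0)--(1.1,0.45)--(1.6,0)--(1.3,-1.1);
      \draw[t,dashed] (0,0)--(0.6,-0.2)--(1.545,-0.2);
      \node[v,label=left:$a$] at (0,0) {};
      \node[v,label=right:$b$] at (2.6,0) {};
      \node[v] at (1.3,1.1) {};
      \node[v] at (1.3,-1.1) {};
      \node at (1.78,0.22) {$p$};
      \node at (1.3,-1.6) {(a)};
    \end{scope}
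    \begin{scope}[xshift=4.6cm]
      \draw (0,0)--(1,1)--(2.4,1)--(3,-0.4)--(1,-1)--cycle;
      \draw (1,1)--(1,-1)--(2.4,1);
      \draw[t] (0,0)--(3,-0.4);
      \node[v,label=left:$u$] at (0,0) {};
      \node[v,label=right:$w$] at (3,-0.4) {};
      \node[v] at (1,1) {};
      \node[v] at (2.4,1) {};
      \node[v] at (1,-1) {};
      \node at (1.25,0.5) {$e_1$};
      \node at (2.2,0.25) {$e_2$};
      \node at (1.5,-1.6) {(b)};
    \end{scope}
    \begin{scope}[xshift=9.6cm]
      \draw (0,0)--(1,1)--(2.4,1)--(3,-0.4)--(1,-1)--cycle;
      \draw (0,0)--(2.4,1);
      \draw[t] (0,0)--(3,-0.4);
      \node[v,label=left:$u$] at (0,0) {};
      \node[v,label=right:$w$] at (3,-0.4) {};
      \node[v] at (1,1) {};
      \node[v] at (2.4,1) {};
      \node[v] at (1,-1) {};
      \node at (1.5,-1.6) {(c)};
    \end{scope}
  \end{tikzpicture}
  \caption{(a) The dashed route avoids the crossing $p$. (b) A taut tour between
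    consecutive vertices $u$ and $w$. (c) Flipping $e_1$ and then $e_2$ creates
    the edge $uw$.\label{fig:tour}}
\end{figure}

\begin{lemma}\label{lem:onepiece}
  For a taut tour, every face contains at most one piece that ends at a
  crossing. In particular, no face has all three of its edges crossed.
\end{lemma}
\begin{proof}
  By tautness, such a piece in a face $abc$ joins either two edges, or an edge
  and the opposite vertex. Two such pieces cannot end on the same edge, since
  each edge is crossed at most once. So if there are two, then one of them joins
  an edge to the opposite vertex, say $ab$ to $c$. The other joins $ac$ to $bc$,
  or $ac$ to $b$, or $bc$ to $a$. In each case the two pieces intersect, a
  contradiction.
\end{proof}

\subsection{Third Step: Subdivide or Flip the Crossed Edges}

\begin{proof}[Proof of the bounds in Theorem~\ref{thm:main}]
  Take $F$ and $D$ from Lemma~\ref{lem:greedy}, and let $F'\subseteq F$ be an
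  inclusion-minimal hitting set. Lemma~\ref{lem:tour} gives a taut tour whose
  set $X$ of crossed edges is contained in $F'$. By Lemma~\ref{lem:onepiece},
  each face of $D$ has an edge in $F\setminus X$, and these edges are distinct.
  Hence
  \[
    |X|\le|F|-|D|\le(n-3)/2.
  \]

  \minipar{Subdivisions.} Subdivide each edge of $X$ at its crossing, and add
  every piece as an edge unless its ends are already adjacent. The resulting
  graph is planar, and the order along the tour is a Hamiltonian cycle of it.

  \minipar{Flips.} Flip the edges of $X$ in their order along the tour, starting
  at a vertex. All these flips are allowed, by Lemma~\ref{lem:minimal}(a). It
  suffices to show that any two vertices $u$ and $w$ that are consecutive on the
  tour are adjacent afterwards. Let the tour cross the edges $e_1,\ldots,e_j$
  and run through the faces $f_0,\ldots,f_j$ on its way from $u$ to $w$.

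  If $j=0$, then $uw$ is an edge of $f_0$. A piece in $f_0$ that starts at a
  crossing on $uw$ would be enclosed between this edge and the piece from $u$ to
  $w$. So it would end at $u$ or $w$, contrary to tautness. Thus $uw\notin X$,
  and this edge is never flipped.

  If $j\ge 1$, then by Lemma~\ref{lem:onepiece} the faces $f_0,\ldots,f_j$ are
  distinct, and none of them has an edge of $X$ other than $e_1,\ldots,e_j$. So
  they are intact when the turn of $e_1$ comes (Figure~\ref{fig:tour}(b)). We
  claim that just before $e_i$ is flipped, its two faces are $f_i$ and a face in
  which $u$ is opposite to $e_i$. For $i=1$ this holds by tautness. After the
  flip of $e_i$, each of the two other edges of $f_i$ forms a face with $u$. If
  $i<j$, then one of them is $e_{i+1}$, and the claim follows by induction.
  Hence the flip of $e_j$ joins $u$ to the vertex of $f_j$ opposite to $e_j$,
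  which is $w$ by tautness. Edges created by flips are never flipped, so $uw$
  remains.
\end{proof}

\paragraph{Runtime Analysis.}
We use two known linear-time algorithms: one computes the tree $\mathcal B$ with
its blocks, known as the $4$-block tree~\cite{kant}, and the other finds a
Hamiltonian cycle in a $4$-connected triangulation~\cite{aks}.

Testing whether a triangle is open takes constant time, and a triangle never
becomes open again. So in Lemma~\ref{lem:greedy} one scan over the inner edges
of the block carries out~(1), and the whole visit takes $O(b)$ time. The values
$b$ sum to $n-3$. As $b\ge 1$, there are fewer than $n$ separating triangles. To
obtain $F'$, store for each of them how many of its edges are currently
selected, and scan $F$ once, dropping each edge that is not the last selected
edge of some separating triangle. This takes $O(n)$ time.

Each split takes constant time. The triangulation $G^+$ has $O(n)$ vertices, at
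least six, and no separating triangle. So it is $4$-connected, and we find a
Hamiltonian cycle in $O(n)$ time. Store the curve as a cyclic list of the
vertices and edges of $G$ that it meets, with the face between any two
consecutive entries. Each of the two local changes in Lemma~\ref{lem:tour}
deletes one entry in constant time, after which only its two neighbors have to
be examined again. The final list contains the edges of $X$ in the order in
which they are flipped. This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions}

The worst-case number of flips or subdivisions remains open. It lies between
$(n-8)/3$, for infinitely many $n$~\cite{chktw}, and $(n-3)/2$. The count in
Lemma~\ref{lem:greedy} already has no slack when a block $K_4$ has a single
child that contains one vertex, where one edge is spent on two vertices. Can a
tour pass such blocks more cheaply on average?

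Our tours may cross two edges of one face, so the flips need not be
simultaneous. Is there always a taut tour with fewer than $n/2$ crossings that
crosses at most one edge of each face?

Finally, the biarcs that we obtain need not be $x$-monotone. For monotone biarcs
Chaplick, F\"orster, Hoffmann, and Kaufmann~\cite{cfhk} proved an upper bound of
$\lfloor 4n/5\rfloor-2$. It would be interesting to know whether $n/2$ suffice
there as well.

\end{document}
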